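\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\prlsec}[1]{\textit{#1}---}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tTh}{t_{\mathrm{Th}}}
\newcommand{\ar}{{\triangleright}}
\newcommand{\al}{{\triangleleft}}

\begin{document}

\title{Provable spectral ramp across the entire Hilbert space of a static, geometrically local Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear ramp in the spectral form factor (SFF) is the standard sign of random-matrix correlations in a quantum spectrum. Ippoliti recently proved such a ramp for a static, geometrically local Hamiltonian built from a dual-unitary circuit and a Feynman-Kitaev clock. That proof covers one exponentially small symmetry sector, with the system size $n$ sent to infinity at fixed $t/n$. Here we remove both restrictions. We give the clock static disorder, with bounded couplings whose scale is independent of $n$. Beyond an exponentially long Thouless time, the connected SFF of the \emph{entire} Hilbert space then follows the ramp $Wt/\pi$, where $W$ is the total width of the energy bands. A second clock gives $2t/\pi+O(n)$, again without any projection, up to times of order $n^2/\log^6 n$. Both results rest on a finite-size version of the Bertini-Kos-Prosen theorem. We prove that the spatial transfer matrix for $w$ Floquet periods has a gap of order at least $1/\log^6 w$, so the Floquet ramp lasts for a number of periods nearly linear in $n$.
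\end{abstract}

\maketitle

\prlsec{Introduction}The energy levels of a chaotic quantum system are expected to be correlated like the eigenvalues of a large random matrix~\cite{bgs}. For lattice systems with no classical limit, agreement with random-matrix theory (RMT) has become the working definition of chaos. The numerical evidence is abundant, but proofs are rare.

Two-level correlations are encoded in the connected spectral form factor (SFF),
$K_H(t):=\langle|\Tr e^{-iHt}|^2\rangle-|\langle \Tr e^{-iHt}\rangle|^2$,
where the brackets denote an ensemble average. RMT predicts a linear `ramp' between the Thouless time $\tTh$ and the Heisenberg time. Its slope does not depend on the number of levels: each independent unitary-class level sequence that covers an energy set of length $W$ contributes $Wt/2\pi$.

The ramp has been derived semiclassically~\cite{berry,muller}, for all-to-all interactions~\cite{sss}, and at large local dimension~\cite{cdc}. For qubits with local interactions, the basic rigorous result is due to Bertini, Kos and Prosen (BKP)~\cite{bkp18,bkp21}. They considered the Floquet operator $U$ of a disordered dual-unitary circuit on $n$ sites, and showed that $K_F(w):=\langle|\Tr U^w|^2\rangle$ tends to $w$ as $n\to\infty$ at fixed $w$. Ippoliti~\cite{ipp} carried this result over to a static Hamiltonian, using the periodic Feynman-Kitaev clock of Ref.~\cite{il}. He proved that the time-averaged SFF obeys $\overline{K_H}(t)/t\to2/\pi$ in an iterated limit that begins with $n\to\infty$ at fixed $t/n$. His trace is restricted to the sector with one clock hand, which holds $n2^n$ of the $4^n$ states. He left open whether a local Hamiltonian can have a provable ramp across its entire Hilbert space.

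In this work we answer that question affirmatively, at finite $n$. We add static disorder to the clock of Ref.~\cite{ipp} and take the trace over all $4^n$ states. We prove that
\begin{equation}
\overline{K_H}(t)=\frac{Wt}{\pi}\Big[1+O\Big(\frac{\tTh}{t}\Big)\Big],
\quad 1\le\frac{t}{\tTh}\le\frac{c\sqrt n}{\log^6 n},
\label{eq:main}
\end{equation}
where $W$ is the total width of the energy bands and $\tTh:=2^n/W$. Moreover, all but a fraction $n^{-1/2}$ of the levels lie in bands that each show a ramp of their own.

The time $\tTh$ in Eq.~\eqref{eq:main} is exponentially long. We therefore also give a nearest-neighbor chain $H'$ whose ramp starts at $t\sim n$, as in Ref.~\cite{ipp}. With the trace again unrestricted,
\begin{equation}
\overline{K_{H'}}(t)=\frac{2t}{\pi}+O(n),\qquad 0<t\le \frac{c\,n^2}{\log^6 n}.
\label{eq:fast}
\end{equation}
The same estimate holds for the one-hand model of Ref.~\cite{ipp} with $n$ even, where it replaces the iterated limit.

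Both results rely on a finite-size form of the BKP theorem. For $n\ge5$ and $w\ge10$ we show that
\begin{equation}
|K_F(w)-w|\le w^22^{-w}+4^w e^{-cn/\log^6w}.
\label{eq:floq}
\end{equation}
To our knowledge, no earlier proof controls the ramp of a local qubit circuit at times growing as a power of $n$. Throughout, $c$, $C$ and the constants in $O(\cdot)$ are positive and depend at most on the clean gate and the strength of the gate disorder. Equations~\eqref{eq:main} and \eqref{eq:fast} hold for all sufficiently large $n$.

\prlsec{Review of clock construction}The system is a ring of $n$ sites, each carrying a qubit and a fermionic mode $c_i$. The fermions are the hands of the clock. We take
\begin{equation}
H=\sum_{i=0}^{n-1}\Big[V_i\,c_i^\dagger c_i-b_i\big(u_i\otimes c_{i+1}^\dagger c_i+\mathrm{h.c.}\big)\Big].
\label{eq:H}
\end{equation}
For $i\le n-2$ the gate $u_i$ acts on qubits $(i,i+1)$, while $u_{n-1}=e^{i\chi}$ is a phase. The Floquet operator is $U:=u_{n-2}\cdots u_0$. The model of Ref.~\cite{ipp} has $V_i=0$ and $b_i=1/2$.

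The diagonalization of Ippoliti and Long~\cite{il} works for any $V_i$ and $b_i$. Let $U_x:=u_{x-1}\cdots u_0$, with $U_0=1$. When the hands are at $x_1<\dots<x_M$, change the qubit basis by $U_{x_1}\cdots U_{x_M}$. The gate $u_{x_j}$ commutes with $U_{x_k}$ for $k<j$, so this removes the gates from all bonds but the last, which is left with $e^{i\chi}U$. In an eigenstate of $e^{i\chi}U$ with eigenvalue $e^{i\phi}$, the hands are free fermions on a ring with flux $\phi$. Let $h(\phi)$ be their $n\times n$ Hamiltonian and $e_a(\phi)$ its ordered eigenvalues. The full spectrum of $H$ is
\begin{equation}
E_S(\phi)=\sum_{a\in S}e_a(\phi),\qquad e^{i\phi}\in\mathrm{spec}(e^{i\chi}U),
\label{eq:spec}
\end{equation}
with $S$ running over all subsets of $\{1,\dots,n\}$. We call the range $I_S$ of the function $E_S(\cdot)$ a band, and set $W:=\sum_S|I_S|$.

\prlsec{Disorder averaging}We use the gate ensemble of Refs.~\cite{bkp21,ipp}. Every two-qubit dual-unitary gate has the form~\cite{bkp19}
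\begin{equation}
u=(a_1\otimes a_2)\,\mathrm{SWAP}\,e^{i\gamma\sigma^z\otimes\sigma^z}(a_3\otimes a_4)
\label{eq:gate}
\end{equation}
with $a_k\in U(2)$. We fix any such gate that is interacting, $\sin2\gamma\ne0$, and any $0<\Delta\le1/2$. There are three averages.
(i) We set $u_i=(v_i\otimes v_i')u$. The rotations $v_i,v_i'$ are independent copies of $e^{-i\bm\theta\cdot\bm\sigma/2}$, where $\bm\theta$ has independent centered normal components of standard deviation $\Delta$.
(ii) The flux $\chi$ is uniform on $[0,2\pi)$. The Gaussian flux of Ref.~\cite{ipp} is within total variation $O(e^{-n^2\Delta^2/2})$ of this law and gives the same results.
(iii) An overline denotes the time average over $[(1-\Delta)t,(1+\Delta)t]$.

The clock couplings are drawn once and are \emph{not} averaged over. We take them independent, with $V_i$ uniform on $[-1,1]$ and $b_i$ uniform on $[b,2b]$. Here $b\le1/4$ is any positive number below a universal threshold that does not depend on $n$. Equation~\eqref{eq:main} holds with probability at least $1-2^{-n}$ over this draw. We write $O_*(x)$ for a quantity bounded by $C^nx$ with $C$ universal. For small $b$, the errors $O_*(b^{\kappa n})$ below, with fixed $\kappa>0$, are exponentially small.

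\prlsec{Band structure of the clock}Localized states respond only weakly to a flux~\cite{et}. We show that the bands are in fact much narrower than the many-body level spacing of the hands.

Let $\beta:=\prod_ib_i$. The flux enters $\det[E-h(\phi)]$ only through the two permutations that wind around the ring, so
\begin{equation}
\det[E-h(\phi)]=P(E)-(-1)^n\,2\beta\cos\phi .
\label{eq:disc}
\end{equation}
The zeros of $P$ are $e_a:=e_a(\pi/2)\in[-2,2]$. Put $\eta:=b^{n/10}$. In the Supplementary Information (SI) we prove that, with probability at least $1-2^{-n}$,
\begin{equation}
\Big|\sum_a s_ae_a\Big|\ge\eta,\qquad |P'(e_a)|\ge\eta,
\label{eq:good}
\end{equation}
for all nonzero $s\in\{0,\pm1\}^n$ and all $a$, respectively. From now on we fix a clock with this property.

Define $\delta_a:=(-1)^n2\beta/P'(e_a)$. Since $\eta\le|P'(e_a)|\le4^{n-1}$,
\begin{equation}
(b/4)^n\le|\delta_a|=O_*(b^{0.9n}).
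\label{eq:delta}
\end{equation}
The zeros of $P$ are at least $\eta$ apart. Hence $P(e_a+x)=P'(e_a)\,x\,[1+O(n|x|/\eta)]$ for $|x|\le2|\delta_a|$. The determinant~\eqref{eq:disc} thus changes sign in each of these $n$ disjoint intervals, and its root there is $e_a+\delta_a\cos\phi+O(n\delta_a^2/\eta)$. Summing over $a\in S$ gives
\begin{equation}
E_S(\phi)=E_S+\delta_S\cos\phi+O_*(b^{1.7n}),
\label{eq:bands}
\end{equation}
with $E_S:=\sum_{a\in S}e_a$ and $\delta_S:=\sum_{a\in S}\delta_a$. By Eq.~\eqref{eq:good}, the centers $E_S$ are at least $\eta$ apart. The $2^n$ bands are therefore disjoint, even across different hand numbers. Each holds $2^n$ levels and has width $2|\delta_S|+O_*(b^{1.7n})$.

\prlsec{Convolution formula for the connected SFF}All times used for the Hamiltonian~\eqref{eq:H} will obey $t\le n(4/b)^n$. Equation~\eqref{eq:bands} then gives
\begin{equation}
\Tr e^{-iHt}=\sum_Se^{-iE_St}Z_S(t)+O_*(b^{0.7n}),
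\label{eq:Z}
\end{equation}
where $Z_S(t):=\sum_\phi e^{-it\delta_S\cos\phi}$. As in Ref.~\cite{ipp}, we expand in Bessel functions:
\begin{equation}
Z_S(t)=\sum_{w\in\mathbb Z}(-i)^wJ_w(t\delta_S)\,e^{iw\chi}\,\Tr U^w .
\end{equation}
The $w=0$ term is not random, and the flux average makes different $w$ orthogonal. The connected average of $|Z_S|^2$ is therefore exactly $\mathcal K(t|\delta_S|)$, with
\begin{equation}
\mathcal K(x):=2\sum_{w\ge1}J_w(x)^2K_F(w).
\label{eq:calK}
\end{equation}

Time averaging removes the interference between bands. Consider a window centered at $t$, with length between $t_0:=b^{-n/2}$ and $2t_0$. Across it, each $Z_S$ changes by $O_*(b^{0.4n})$. For $S\ne S'$, the window average of $e^{i(E_S-E_{S'})t}$ has modulus at most $2/(t_0\eta)=2b^{0.4n}$. There are $4^n$ pairs of bands, and $|Z_S|\le2^n$. The average of $K_H$ over the window is thus
\begin{equation}
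\sum_S\mathcal K(t|\delta_S|)+O_*(b^{0.4n}).
\label{eq:conv}
\end{equation}

\prlsec{Spectral ramp}The End Matter proves Eq.~\eqref{eq:floq}, along with the bound $K_F(w)\le4^w$ for all $w\geq 1$. Choose $w_*=\lfloor c'n/\log^6n\rfloor\le n$, with $c'$ so small that the last term of Eq.~\eqref{eq:floq} is at most $2^{-w}$ for $w\le w_*$. Then
\begin{equation}
\sum_{w=1}^{w_*}|K_F(w)-w|\le C.
\label{eq:summable}
\end{equation}

Let $0\le x\le w_*/6$, and replace $K_F(w)$ by $w$ in Eq.~\eqref{eq:calK}. Since $|J_w|\le1$, the terms $w\le w_*$ change by $O(1)$ in total. Each later term changes by at most $2\cdot4^w(ex/2w)^{2w}\le2(e/6)^{2w}$. The remaining sum is $2\sum_{w\geq1}wJ_w(x)^2=2x/\pi+O(1)$ (see SI). Hence
\begin{equation}
\mathcal K(x)=\frac{2x}{\pi}+O(1),\qquad 0\le x\le w_*/6.
\label{eq:oneband}
\end{equation}

To apply this to all bands at once, we compare the widest band with the mean. The identity $\sum_a1/P'(e_a)=0$ gives $\sum_a\delta_a=0$. For uniformly random $S$ we can therefore write $\delta_S=\frac12\sum_a\pm\delta_a$ with independent signs. This sum has variance $\sigma^2=\frac14\sum_a\delta_a^2$ and fourth moment at most $3\sigma^4$. The H\"older and Cauchy-Schwarz inequalities give
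\begin{equation}
2^{-n}\sum_S|\delta_S|\ge\frac{\sigma}{\sqrt3},\qquad \max_S|\delta_S|\le\sqrt n\,\sigma .
\label{eq:khin}
\end{equation}
As $1/\tTh$ is the mean band width, $\max_S|\delta_S|\le\sqrt n/\tTh$.

Now take $1\le t/\tTh\le w_*/(9\sqrt n)$. Every time $t'$ in the averaging interval satisfies $t'\max_S|\delta_S|\le w_*/6$. So Eq.~\eqref{eq:oneband} applies to every band, and $t'\le n(4/b)^n$ by Eq.~\eqref{eq:delta}. Equation~\eqref{eq:delta} also shows that the interval is much longer than $t_0$. We split it into equal windows and use Eq.~\eqref{eq:conv} in each:
\begin{equation}
\overline{K_H}(t)=\frac{2t}{\pi}\sum_S|\delta_S|+O(2^n)=\frac{Wt}{\pi}+O(2^n).
\end{equation}
This proves Eq.~\eqref{eq:main}.

No small part of the Hilbert space carries this ramp. By Eq.~\eqref{eq:khin} and Cauchy-Schwarz, any fraction $p$ of the bands supplies at most a fraction $\sqrt{3p}$ of $\sum_S|\delta_S|$. The bands can also be examined one at a time. Erd\H{o}s's Littlewood-Offord bound~\cite{erdos} states that at most $\binom n{\lfloor n/2\rfloor}\le2^n/\sqrt n$ of the sums $\delta_S$ lie in an open interval of length $\min_a|\delta_a|$. All but a fraction $n^{-1/2}$ of the bands therefore have $|\delta_S|\ge\frac12(b/4)^n$. For each of them, Eqs.~\eqref{eq:bands} and \eqref{eq:oneband} show that the levels of $H$ in $I_S$ have connected SFF $|I_S|t/\pi+O(1)$ for $0\le t|\delta_S|\le w_*/6$. This statement needs no time average.

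\prlsec{A ramp from linear time}The Hamiltonian $H'$ lives on an open chain. Each site carries a qubit and a clock symbol $0$, $1$, $\ar$ or $\al$. The clock is a variant of the sweeping clocks used in Hamiltonian complexity~\cite{ksv,agik}:
\begin{align}
H'=-\frac12\Big[&\sum_{i=0}^{n-2}\big(u_i\otimes\ket{1\ar}\bra{\ar0}+\ket{\al0}\bra{1\al}\big)_{i,i+1}\nonumber\\
&+e^{i\chi}\ket{\al}\bra{\ar}_{n-1}+\ket{\ar}\bra{\al}_0+\mathrm{h.c.}\Big].
\end{align}

Let $\mathsf a$ stand for either arrow. Call a bond intact if it reads $11$, $1\mathsf a$, $\mathsf a0$ or $00$, and broken otherwise. The broken bonds cut a clock configuration into blocks of the forms $1^p$, $0^q$ and $1^p\mathsf a0^q$. The first two forms are frozen. The third keeps its form under every move, so its first symbol stays in $\{1,\mathsf a\}$ and its last in $\{0,\mathsf a\}$. A broken bond either reads $10$ and joins two frozen blocks, or has its left symbol in $\{0,\mathsf a\}$ and its right symbol in $\{1,\mathsf a\}$. In both cases it stays broken.

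If any bond is broken, $H'$ acts as a sum of terms on disjoint blocks, and no block touches both ends of the chain. An arrow can turn around only at an end, so the moves within a block form a graph with no cycle. A clock-controlled change of basis then removes all the gates and the flux. These states contribute a nonrandom term to $\Tr e^{-iH't}$, which cancels in the connected SFF. So do the two uniform configurations without an arrow.

The remaining $2n$ clock configurations form one cycle, around which the qubits undergo $e^{i\chi}U$. This is the one-hand model of Ref.~\cite{ipp} on a ring of $m=2n$ positions, with levels $-\cos[(2\pi k+\phi)/m]$, $k=0,\dots,m-1$. In the Bessel expansion, the sum over $k$ keeps only orders divisible by $m$. The flux average then gives Ippoliti's convolution formula, now for the trace over all $8^n$ states:
\begin{equation}
K_{H'}(t)=2m^2\sum_{w\ge1}J_{wm}(t)^2K_F(w).
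\label{eq:onehand}
\end{equation}
In the SI we use Eq.~\eqref{eq:summable} to show that the time average of this sum is $2t/\pi+O(m)$, for every even $m$ and all $t\le mw_*/6$. The choice $m=2n$ proves Eq.~\eqref{eq:fast}, and $m=n$ covers the model of Ref.~\cite{ipp}.

\prlsec{Discussion and outlook}We have proven a ramp in the connected SFF of static, geometrically local Hamiltonians without projecting onto a sector, with explicit finite-size errors.

The slope $W/\pi$ has a simple reading. Each energy in a band is reached at two phases $\pm\phi$, so the band superposes two stretches of the Floquet spectrum. The RMT slope for two independent sequences is $W/\pi$, and the value $2/\pi$ of Ref.~\cite{ipp} is the case $W=2$. The Hamiltonian~\eqref{eq:H} still has many conserved quantities. They do not raise the slope further because different bands occupy different energies.

The slope also equals the total persistent current, $\sum_S\int\frac{d\phi}{2\pi}|\delta_S\sin\phi|$. A heuristic argument in Ref.~\cite{ipp} arrives at a current formula of this kind for many hands on the clean ring. Equation~\eqref{eq:main} proves it for the disordered ring. We do not settle the conjectured scaling $2^nt/\sqrt n$ for the clean ring, whose bands overlap.

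Our two models have complementary limitations. In the first, almost all levels take part, but $\tTh$ is exponential. This is unavoidable when $2^n$ disjoint bands must fit into a spectrum of width $O(n)$. In the second, the ramp starts at $t\sim n$, but most levels do not depend on the disorder. A model in which all levels take part from polynomial times remains to be found. The Heisenberg time is also out of reach: even a constant transfer-matrix gap would extend our argument only to $w\sim n$.

\section*{End matter}

\prlsec{Floquet SFF at finite size}Here we prove Eq.~\eqref{eq:floq}. The transfer-matrix method is that of BKP, and the $n\to\infty$ value for open boundaries was found in Ref.~\cite{ipp}. We rederive both for the staircase circuit. The new step is the bound on the gap. Known gap bounds for random circuits~\cite{chen,bh} assume independent gates, whereas here each dual layer repeats a single gate around a ring. A different dual transfer matrix, for projected ensembles, is studied in Ref.~\cite{ahj}.

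Expand $\Tr U^w$ in the computational basis. Let $x^j_\tau$ be the value of qubit $j$ at the start of period $\tau\in\mathbb Z_w$, and $y^j_\tau$ its value between $u_{j-1}$ and $u_j$. At the ends of the chain, $y^0_\tau=x^0_\tau$ and $y^{n-1}_\tau=x^{n-1}_{\tau+1}$. The history $(x_0,y_0,x_1,y_1,\dots)$ of one qubit is a basis state of a ring of $2w$ qubits. We call $(x_\tau,y_\tau)$ a cell, or even bond.

Define the dual gate by $\bra{i_2,o_2}\tilde u\ket{i_1,o_1}:=\bra{o_1,o_2}u\ket{i_1,i_2}$. It again has the form~\eqref{eq:gate}, with the same $\gamma$. The dual of $u_j$ is $(1\otimes v_j')\tilde u(1\otimes v_j^T)$, and it maps $(y^j_\tau,x^j_{\tau+1})$ to $(x^{j+1}_\tau,y^{j+1}_\tau)$. Let $\mathsf S\ket{x_0,y_0,x_1,\dots}:=\ket{y_0,x_1,\dots,x_0}$ and $\mathsf D:=\tilde u^{\otimes w}\mathsf S$. Then
\begin{equation}
\Tr U^w=\bra l\,\mathsf D\,g_{n-2}\,\mathsf D\cdots g_1\,\mathsf D\,\ket r ,
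\end{equation}
with $g_j=(v_j^T\otimes v'_{j-1})^{\otimes w}$. The boundary vectors are $\ket r=(v_0^T\otimes1)^{\otimes w}\ket\Phi$ and $\bra l=\bra\Phi\mathsf S(1\otimes v'_{n-2})^{\otimes w}$, where $\ket\Phi=(\ket{00}+\ket{11})^{\otimes w}$. They have squared norm $2^w$, so $K_F(w)\le4^w$.

We use the Hilbert-Schmidt inner product and norm on operators. Put $\mathcal DY:=\mathsf DY\mathsf D^\dagger$ and $\mathcal EY:=\langle g_1Yg_1^\dagger\rangle$. Let $\rho_l$ and $\rho_r$ be the averages of $\ket l\bra l$ and $\ket r\bra r$, which have norm at most $2^w$. By independence,
\begin{equation}
K_F(w)=\Tr\big[\rho_l\,\mathcal D(\mathcal E\mathcal D)^{n-2}\rho_r\big].
\label{eq:transfer}
\end{equation}

Let $T:=\mathsf S^2$, and let $\mathcal T$ be the span of its powers. The maps $\mathcal D$, $\mathcal E$ and their adjoints fix $\mathcal T$ pointwise, so they preserve $\mathcal T^\perp$. Both $\rho_l$ and $\rho_r$ have trace $2^w$ and are supported in the eigenspace $T=1$. If $\Pi$ projects on that eigenspace, both have component $2^w\Pi/\Tr\Pi$ in $\mathcal T$. The contribution of $\mathcal T$ to Eq.~\eqref{eq:transfer} is thus
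\begin{equation}
\frac{4^w}{\Tr\Pi}=\frac{w}{\sum_{s=0}^{w-1}4^{\gcd(s,w)-w}}\in[\,w-w^22^{-w},\,w\,].
\end{equation}
Equation~\eqref{eq:floq} follows once we show that, for $w\ge10$,
\begin{equation}
\big\|\mathcal{EDEDE}|_{\mathcal T^\perp}\big\|_{\rm op}^2\le1-c/\log^6w ,
\label{eq:gap}
\end{equation}
because Eq.~\eqref{eq:transfer} contains $\lfloor(n-2)/3\rfloor$ such factors.

The map $\mathcal E$ averages a unitary representation of $G=SU(2)^2$ over a law that has a density and full support. Its norm is less than $1$ in each nontrivial irreducible representation. These norms tend to zero by the Riemann-Lebesgue lemma, so they have a common bound $\lambda<1$ that is independent of $w$. If $Y^\perp$ is the part of $Y$ orthogonal to the $G$-invariant operators, then
\[
\|Y\|^2-\|\mathcal EY\|^2\ge(1-\lambda^2)\|Y^\perp\|^2
\]
and $\|\mathcal EY-Y\|\le2\|Y^\perp\|$.

Take a unit vector $Y_0\in\mathcal T^\perp$ with $\|\mathcal{EDEDE}Y_0\|^2=1-\varepsilon^2$, and set $Y:=\mathcal DY_0$. Each of the three maps $\mathcal E$ lowers the squared norm by at most $\varepsilon^2$. By the last two bounds, $\mathcal D^{-1}Y$, $Y$ and $\mathcal DY$ all lie within $C\varepsilon$ of $G$-invariant operators. Write
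\[
d(g):=\|gYg^\dagger-Y\|,
\]
so that $d(gg')\le d(g)+d(g')$ and $d(g^\dagger)=d(g)$. We have shown that $d\le C\varepsilon$ on $G$, $\mathsf DG\mathsf D^\dagger$ and $\mathsf D^\dagger G\mathsf D$.

Call a unitary a \emph{layer} if it applies one and the same two-qubit gate to all even bonds, or to all odd bonds. The group $\mathsf DG\mathsf D^\dagger$ consists of the even layers with gate in $\tilde uG\tilde u^\dagger$. The group $\mathsf D^\dagger G\mathsf D$ consists of the odd layers with gate in $\tilde u^\dagger G\tilde u$. Conjugating $\sigma^x\otimes1$ by $e^{\pm i\gamma\sigma^z\otimes\sigma^z}$ produces a two-body term proportional to $\sin2\gamma$, and the two-body terms form an irreducible representation of $G$. Hence $G$ and either conjugate generate $SU(4)$. By Baire's theorem and compactness, words of bounded length suffice. So $d\le C\varepsilon$ for every layer, and Eq.~\eqref{eq:gap} follows from the next statement.

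\prlsec{Operators that almost commute with all layers}Let $w\ge10$ and $Y\in\mathcal T^\perp$. If $d(g)\le\varepsilon$ for every layer $g$, then
\begin{equation}
\|Y\|\le C\varepsilon\log^3w ,
\label{eq:kazhdan}
\end{equation}
with $C$ universal. We prove this in four steps, saying that $g$ has cost $\kappa$ if $d(g)\le\kappa\varepsilon$.

Call the first and second qubits of the cells lanes 1 and 2. We read their bit strings as elements $x=\sum_\tau x_\tau\zeta^\tau$ and $y=\sum_\tau y_\tau\zeta^\tau$ of the ring $R:=\mathbb F_2[\zeta]/(\zeta^w-1)$. Two SWAP layers move the lanes by one cell in opposite directions. A gate applied to all pairs $(x_\tau,y_{\tau+k})$ therefore has cost $O(1+|k|)$.

(i) \emph{The gates $N(f)\ket{x,y}:=\ket{x,y+fx}$ have cost $O(1)$, uniformly in $f\in R$ and $w$.} We use Kazhdan's property (T), a tool applied to random circuits in Ref.~\cite{chen}. The subgroup $\Gamma$ of $\mathrm{Sp}_4(\mathbb F_2[\alpha])$ generated by the elementary (root) matrices has property (T)~\cite{ejk}. That is, there are a finite set $\Sigma\subset\Gamma$ and a constant $C$ with the following property. In any unitary representation, a vector moved by at most $\varepsilon$ by each element of $\Sigma$ is moved by at most $C\varepsilon$ by each element of $\Gamma$.

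Label a Pauli string by $(p_1,p_2,q_1,q_2)\in R^4$, where $p_i$ and $q_i$ are its $\sigma^x$ and $\sigma^z$ patterns on lane $i$. The group $\Gamma$ acts on labels through $\alpha=\zeta+\zeta^{-1}$. Up to lane exchange and Hadamard gates on a lane, the root matrices are
\begin{align*}
\text{(a)}\quad& p_2\to p_2+fp_1,\quad q_1\to q_1+fq_2;\\
\text{(b)}\quad& q_1\to q_1+fp_1 .
\end{align*}
Here $f\in\mathbb F_2[\alpha]$, so $f$ is a sum of terms $1$ and $\zeta^k+\zeta^{-k}$. Each root matrix lifts to a Clifford unitary that commutes with $T$. Type (a) lifts to $N(f)$. Type (b) with $f=1$ lifts to $\mathrm{diag}(1,i)$ on lane 1. Type (b) with $f=\zeta^k+\zeta^{-k}$ lifts to $(-1)^{\sum_\tau x_\tau x_{\tau+k}}$, which is the group commutator of $N(1)$ and $(-1)^{\sum_\tau x_\tau y_{\tau+k}}$. These costs depend on $f$ but not on $w$. The finitely many elements of $\Sigma$ thus have lifts of cost $O(1)$.

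Two lifts of the same matrix differ by a phase and a Pauli string that commutes with $T$. There are 16 such strings. They are layers, and every lift permutes them up to signs. So $\Gamma$ acts by a unitary representation on the operators that commute with all 16. Averaging $Y$ over the strings gives such an operator within $\varepsilon$ of $Y$. Property (T) now shows that $N(f)$ has cost $O(1)$ for all $f\in\mathbb F_2[\alpha]$.

The same argument, with lane 2 relabeled by one cell, covers $N(\zeta f)$. Since $\zeta^2=\alpha\zeta+1$, every element of $R$ is $f+\zeta f'$ with $f,f'\in\mathbb F_2[\alpha]$. This proves (i), and likewise with the lanes exchanged.

(ii) \emph{A rotation controlled by $k$ parity checks has cost $O(k^2)$.} For $F:R\to\{0,1\}$, let $\Lambda_F(r)$ apply the one-qubit gate $r$ to every qubit $\tau$ of lane 2 for which $F(\zeta^{-\tau}x)=1$. Every linear form on $R$ is $\ell(x)=(fx)_0$ for some $f$, and then $\Lambda_\ell(\sigma^x)=N(f)$. An affine form needs one more layer. The identity
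$e^{i\theta\sigma^z/2}\sigma^xe^{-i\theta\sigma^z/2}\sigma^x=e^{i\theta\sigma^z}$,
together with conjugation by a layer, gives $\Lambda_\ell(r)$ at cost $O(1)$ for all $r\in SU(2)$. It also shows that every element of $SU(2)$ is a group commutator $[r,r']$ in $SU(2)$. As in Barrington's construction~\cite{barr},
\[
[\Lambda_F(r),\Lambda_{F'}(r')]=\Lambda_{FF'}([r,r']).
\]
Doubling the number of affine factors in $F$ multiplies the cost by four, which proves (ii).

(iii) \emph{$Y$ almost vanishes between different orbits of $T$.} Let $Y_1$ keep only those matrix elements of $Y$ whose two basis states are translates of each other. We claim that
\begin{equation}
\|Y-Y_1\|\le C\varepsilon\log^3w .
\label{eq:orbit}
\end{equation}
Choose independently and uniformly an angle $\theta$, an element $f\in R$, an integer $1\le k\le\lceil\log_2w\rceil+3$, and affine forms $\ell_1,\dots,\ell_k$. Set $F=\ell_1\cdots\ell_k$. Let $\Theta$ be $\Lambda_F(e^{i\theta\sigma^z})$ conjugated by $x\to x+fy$. It has cost $O(\log^2w)$. It multiplies $\ket{x,y}$ by $\exp[i\theta\sum_vm_{z,y}(v)F(v)]$, where $z=x+fy$ and
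\[
m_{z,y}(v):=\sum_{\tau:\ \zeta^{-\tau}z=v}(-1)^{y_\tau}.
\]
Fix $(x,y)$ and $(x',y')$ in different orbits. We show that their integer sums $\sum_vm(v)F(v)$ differ with probability at least $c/\log^2w$.

First, $y\in Rz$ with probability at least $c/\log w$. By the Chinese remainder theorem, $R$ is a product of rings $\mathbb F_2[\zeta]/(\pi^j)$, one for each irreducible factor $\pi$ of $\zeta^w-1$. The components of $f$ are independent. In a component where $x$ has lower $\pi$-adic valuation than $y$, the element $z$ always divides $y$. Otherwise $x=ay$, and $z=(a+f)y$ divides $y$ whenever $a+f$ is a unit. The probability is thus at least $\prod_\pi(1-2^{-\deg\pi})$. There are at most $w$ factors, and at most $2^s/s$ of degree $s$. Hence $\sum_\pi2^{-\deg\pi}\le\log\log w+C$ and $\sum_\pi4^{-\deg\pi}\le1$, which gives the bound.

Second, $y\in Rz$ implies $m_{z,y}\ne m_{z',y'}$, where $z'=x'+fy'$. Let $p$ be the size of the orbit of $z$. Every translation that fixes $z$ also fixes $y$, so $m_{z,y}(\zeta^{-\tau}z)=(-1)^{y_\tau}w/p$. Suppose the two functions were equal. Then $z'$ would lie in the orbit of $z$, and after translating $(x',y')$ we could assume $z'=z$. The value $m_{z,y'}(\zeta^{-\tau}z)$ is a sum of $w/p$ signs, one of which is $(-1)^{y'_\tau}$. Equality would force $y'=y$ and so $x'=x$, a contradiction.

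Third, we isolate one point, following Valiant and Vazirani~\cite{vv}. The nonzero function $m_{z,y}-m_{z',y'}$ is supported on $s\le2w$ points. With probability at least $c/\log w$, the number $q:=s2^{-k}$ lies in $(1/4,1/2]$. The values of $F$ are pairwise independent, with mean $2^{-k}$. So $F=1$ at exactly one point of the support with probability at least $q(1-q)\ge3/16$. In that case the two sums differ.

When the sums differ, averaging over $\theta$ shows that this matrix element contributes twice its squared modulus to $d(\Theta)^2$. The mean of $d(\Theta)^2$ is therefore at least $c\|Y-Y_1\|^2/\log^2w$. It is also at most $C\varepsilon^2\log^4w$, which proves Eq.~\eqref{eq:orbit}.

(iv) \emph{$Y_1$ is far from its Hadamard transform.} We compare two complementary bases, as in the design constructions of Ref.~\cite{nakata}. Let $\mathsf H$ apply a Hadamard gate to every qubit. For a basis state $\xi$ with orbit size $p(\xi)$, define diagonal matrices by $D_s(\xi):=\frac{p(\xi)}w\bra\xi Y_1T^{-s}\ket\xi$. Then $Y_1=\sum_{s=0}^{w-1}D_sT^s$ and $\sum_s\|D_s\|^2\le\|Y_1\|^2$. Moreover,
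\[
\Tr(Y_1^\dagger\mathsf HY_1\mathsf H)=\!\sum_{s,s',\xi,\xi'}\!D_s(\xi)^*D_{s'}(\xi')\,M_{s'-s}(\xi',\xi),
\]
where $M_r(\xi',\xi):=4^{-w}(-1)^{\xi'\cdot(1+T^r)\xi}$, with $T$ acting linearly on $\mathbb F_2^{2w}$.

The matrix $M_r^\dagger M_r$ has entry $4^{-w}$ when its indices differ by an element of $\ker(1+T^r)$, and entry zero otherwise. For $r\ne0$ modulo $w$, this gives $\|M_r\|_{\rm op}^2=4^{\gcd(r,w)-w}\le2^{-w}$. The terms with $s\ne s'$ thus total at most $w2^{-w/2}\|Y_1\|^2$ in modulus.

The terms with $s=s'$ equal $4^{-w}|\Tr D_s|^2$. Since $\Tr(Y_1T^{-s})=\Tr(YT^{-s})=0$,
\[
\Tr D_s=\sum_\xi\Big(\frac{p(\xi)}w-1\Big)\bra\xi Y_1T^{-s}\ket\xi .
\]
At most $w2^w$ states have $p(\xi)<w$, so $|\Tr D_s|^2\le w2^w\|Y_1\|^2$. These terms total at most $w^22^{-w}\|Y_1\|^2$.

For $w\ge10$ we have $w2^{-w/2}+w^22^{-w}<1/2$. Since $\mathsf H$ is a layer, it follows that
\[
\|Y_1\|\le\|\mathsf HY_1\mathsf H-Y_1\|\le\varepsilon+2\|Y-Y_1\| .
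\]
With Eq.~\eqref{eq:orbit}, this proves Eq.~\eqref{eq:kazhdan} and hence Eq.~\eqref{eq:floq}.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary information}

\subsection{Bessel function sums}

We use the following standard facts~\cite{dlmf}, for $s>0$ and integer $k\ge1$:
\begin{equation}
|J_k(s)|\le\Big(\frac{es}{2k}\Big)^k,\qquad
\sum_{k\in\mathbb Z}J_k^2=1,\qquad
\sum_{k\ge1}k^2J_k^2=\frac{s^2}4,\qquad
J_{k-1}^2-J_{k+1}^2=\frac{2k}s\frac{d}{ds}J_k^2 .
\label{eq:bessel}
\end{equation}
The last identity is the product of the two Bessel recurrences. Summed over odd or even $k\ge1$, it telescopes and gives
\begin{equation}
\sum_{k\ \rm odd}2kJ_k^2=\int_0^ss'J_0^2\,ds'=\frac{s^2}2(J_0^2+J_1^2),\qquad
\sum_{k\ \rm even}2kJ_k^2=\int_0^ss'J_1^2\,ds'=\frac{s^2}2(J_1^2-J_0J_2).
\label{eq:parity}
\end{equation}
At fixed $k$ and large $s$, $J_k(s)=\sqrt{2/\pi s}\,[\cos(s-k\pi/2-\pi/4)+O(1/s)]$. Each sum in Eq.~\eqref{eq:parity} therefore equals $s/\pi+O(1)$, uniformly in $s\ge0$. Their total is the sum used for Eq.~\eqref{eq:oneband}.

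\subsection{Evaluating the sum in Eq.~\eqref{eq:onehand}}

Let $a(k):=k\,\overline{J_k^2}$, with the average taken between $t_\pm=(1\pm\Delta)t$. We first bound the total variation of $a$ along the even integers. For odd $k$,
\[
a(k+1)-a(k-1)=k\,\overline{J_{k+1}^2-J_{k-1}^2}+\overline{J_{k+1}^2}+\overline{J_{k-1}^2}.
\]
The last identity in Eq.~\eqref{eq:bessel} and an integration by parts give
\[
k\,\Big|\overline{J_{k+1}^2-J_{k-1}^2}\Big|\le\frac{k^2}{\Delta t}\bigg[\frac{J_k(t_+)^2}{t_+}+\frac{J_k(t_-)^2}{t_-}+\int_{t_-}^{t_+}\frac{J_k(s)^2}{s^2}\,ds\bigg].
\]
By the two sum rules in Eq.~\eqref{eq:bessel}, the total variation is at most $\mathcal V:=(1+\Delta)/(2\Delta)+1$, for every $t$. As $a(0)=0$, we also have $a(k)\le\mathcal V$ for even $k$.

Let $m$ be even. Compare $a(wm)$ with the $m/2$ values of $a$ at even $k\in((w-1)m,wm]$, and sum over $w$. With Eq.~\eqref{eq:parity}, this gives
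\begin{equation}
m\sum_{w\ge1}a(wm)=\sum_{k\ \rm even}2a(k)+O(m\mathcal V)=\frac t\pi+O(m).
\label{eq:riemann}
\end{equation}
The time average of Eq.~\eqref{eq:onehand} is $2m\sum_wa(wm)K_F(w)/w$. We replace $K_F(w)$ by $w$. By Eq.~\eqref{eq:summable}, the terms $w\le w_*$ change by $O(m\mathcal V)$ in total. For $t\le mw_*/6$, a term with $w>w_*$ changes by at most $2m^24^w(e/6)^{2wm}$, and these changes sum to $O(1)$. Equation~\eqref{eq:riemann} then gives $2t/\pi+O(m)$.

\subsection{Spacing of the clock levels: proof of Eq.~\eqref{eq:good}}

Let $\mathbb P$ be the law of the ordered zeros $e=(e_1,\dots,e_n)$ of $P$. Let $\mathbb P_0$ be the law of $n$ independent uniform points of $[-2,2]$, put in order. With $L:=\log(4/b)$, we show that every measurable set $A$ satisfies
\begin{equation}
\mathbb P(A)\le(CL)^n\,\mathbb P_0(A)^{1/3},
\label{eq:poisson}
\end{equation}
where $C$ is universal.

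This implies Eq.~\eqref{eq:good}. For independent points, each of the fewer than $3^n$ sums $\sum_as_ae_a$ falls in $(-\eta,\eta)$ with probability at most $\eta$. Also $\frac14\int_{-2}^2|x-y|^{-1/2}dy\le\sqrt2$ for all $x$, so $|P'(e_a)|^{-1/2}$ has mean at most $2^{n/2}$. By Markov's inequality, Eq.~\eqref{eq:good} fails with $\mathbb P_0$-probability at most $3^n\eta+n2^{n/2}\eta^{1/2}=O_*(b^{n/20})$. By Eq.~\eqref{eq:poisson}, it fails with $\mathbb P$-probability at most $(CLb^{1/60})^n$. For small $b$ this is below $2^{-n}$.

\emph{Coordinates.} We use the classical spectral coordinates of the periodic Toda lattice~\cite{toda}; related volume estimates appear in Ref.~\cite{ggkl}. Delete site $0$ from the ring. The remaining open chain has eigenvalues $\mu_1<\dots<\mu_{n-1}$ and characteristic polynomial $Q$. Let $q_j>0$ and $r_j$ be the first and last components of its normalized eigenvectors. Cramer's rule for the corner of the resolvent gives $|Q'(\mu_j)q_jr_j|=b_1\cdots b_{n-2}$. The Schur complement at $\phi=\pi/2$ gives
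\[
P(E)=Q(E)\bigg[E-V_0-\sum_j\frac{b_0^2q_j^2+b_{n-1}^2r_j^2}{E-\mu_j}\bigg].
\]
It follows that $e_j<\mu_j<e_{j+1}$ and
\begin{equation}
|P(\mu_j)|=2\beta\cosh\nu_j,\qquad \nu_j:=\log\big(|Q'(\mu_j)|\,b_0^2q_j^2/\beta\big).
\label{eq:nu}
\end{equation}

The couplings of the open chain are in bijection with $(\mu,q)$, and the Jacobian is~\cite{de}
\[
\prod_{i=1}^{n-1}dV_i\prod_{i=1}^{n-2}d\log b_i=d\mu\,\frac{d\Omega(q)}{\prod_jq_j},
\]
where $d\Omega$ is the surface measure on the unit sphere. In polar coordinates, $d\log b_0\,d\Omega(q)/\prod_jq_j=\prod_jd\log(b_0q_j)$. We now trade $b_{n-1}$ for $\beta$, the products $b_0q_j$ for $\nu_j$, and $V_0$ for $v:=\sum_iV_i=\sum_ae_a$. The result is
\begin{equation}
\prod_{i=0}^{n-1}dV_i\,d\log b_i=2^{-(n-1)}\,d\mu\,d\nu\,dv\,d\log\beta .
\label{eq:flat}
\end{equation}

The law of the couplings is bounded above by this measure. On its support, $|v|\le n$ and $\log\beta$ lies in an interval of length at most $n$. All $\mu_j$ and $e_a$ lie in $[-2,2]$, and $\beta\ge b^n$. Equation~\eqref{eq:nu} and the bound $|P(\mu_j)|\le4^{n-1}|\mu_j-e_a|\le4^n$ then give
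\begin{equation}
|\nu_j|\le nL,\qquad|\mu_j-e_a|\ge4\exp(-nL).
\label{eq:ranges}
\end{equation}

\emph{Two integrals.} Let $\Xi:=\prod_j\tanh|\nu_j|$, and let $\mathbb E$ denote the average over clock couplings. From $\coth\nu\le1+1/\nu$ we get $\int_0^{nL}\coth^{1/2}\nu\,d\nu\le3nL$. The ordered $\mu_j$ fill a volume of at most $4^{n-1}/(n-1)!$, so Eq.~\eqref{eq:flat} gives
\begin{equation}
\mathbb E\,\Xi^{-1/2}\le2n^2\,\frac{(12nL)^{n-1}}{(n-1)!}\le(CL)^n .
\label{eq:I1}
\end{equation}

Next, fix $\mu$, $\beta$ and the signs of the $\nu_j$. By Eq.~\eqref{eq:nu}, the zeros $e$ determine $(\nu,v)$, and
\[
\tanh\nu_j\,d\nu_j=-\sum_a\frac{de_a}{\mu_j-e_a},\qquad dv=\sum_ade_a .
\]
Thus $\Xi\,d\nu\,dv=\mathcal C\,de$, where $\mathcal C$ is the modulus of a Cauchy determinant bordered by a row of ones:
\[
\mathcal C=\frac{\prod_{j<k}(\mu_k-\mu_j)\prod_{a<a'}(e_{a'}-e_a)}{\prod_{j,a}|\mu_j-e_a|}
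=\prod_j\Big(\frac1{\mu_j-e_j}+\frac1{e_{j+1}-\mu_j}\Big)\prod_{j<k}\frac{(\mu_k-\mu_j)(e_{k+1}-e_j)}{(e_{k+1}-\mu_j)(\mu_k-e_j)} .
\]
In each factor of the last product, the denominator exceeds the numerator by $(\mu_j-e_j)(e_{k+1}-\mu_k)>0$. That product is therefore at most $1$. By Eq.~\eqref{eq:ranges}, each remaining factor integrates over $\mu_j$ to at most $2nL$. The $2^{n-1}$ choices of signs cancel the prefactor in Eq.~\eqref{eq:flat}, and we obtain
\begin{equation}
\mathbb E\big[\mathbf 1_A\,\Xi\big]\le n\,(2nL)^{n-1}\,\frac{4^n}{n!}\,\mathbb P_0(A)\le(CL)^n\,\mathbb P_0(A).
\label{eq:I2}
\end{equation}
H\"older's inequality gives $\mathbb P(A)\le(\mathbb E[\mathbf 1_A\Xi])^{1/3}(\mathbb E\,\Xi^{-1/2})^{2/3}$. With Eqs.~\eqref{eq:I1} and \eqref{eq:I2}, this proves Eq.~\eqref{eq:poisson}.

\end{document}
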